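\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Ex}{Example}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spec}{spec}

\title[Norm estimates for $q$-Brownian integrals]{Operator norm estimates for $q$-Brownian stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L53; Secondary 46L54, 60H05, 81S25}

\begin{document}

\begin{abstract}
We prove a Burkholder--Gundy inequality in the operator norm for It\^o integrals with respect to the $q$-Brownian motion, for all $-1<q<1$. The integrand is measured in the Haagerup tensor norm, and the constant has the optimal order $(1-\abs{q})^{-1/2}$. With the norms used for the free Brownian motion, the inequality is false for every $q \neq 0$. As an application, we solve $q$-Brownian It\^o equations with locally Lipschitz coefficients in bounded operators.
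\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size, in the operator norm, of It\^o integrals with respect to the $q$-Brownian motions of \cite{BoS91,BKS97}. For $-1<q<1$ these processes consist of bounded operators. They interpolate between the fermionic and the classical Brownian motion, and $q=0$ gives the free one. In the free case, Biane and Speicher \cite[Theorem 3.2.1]{BS98} showed that for an adapted biprocess $U$,
\begin{equation}
\label{BS}
\norm{\int U(s) \sharp dX(s)} \leq 2\sqrt{2} \left( \int \norm{U(s)}^2 ds \right)^{1/2},
\end{equation}
with the spatial tensor norm on the right. This inequality is what keeps free stochastic calculus inside an algebra of bounded operators. For $q \neq 0$, Donati-Martin \cite{DM03} constructed the integral in $L^2$, but no substitute for \eqref{BS} has been available. Deya and Schott \cite{DS18} pointed out this gap, and went around it by rough path methods, for $q \geq 0$ and equations with smooth coefficients. Chandra, Hairer and Peev \cite{CHP25} reached all $q$, for analytic coefficients, by passing to a smaller Banach algebra. Most recently, Jekel, Kemp and Nikitopoulos \cite{JKN26} developed the It\^o theory in $L^p$ for $p<\infty$. In their Section 1.3 they record the operator norm estimate as unknown for $q \neq 0$, and identify it as the obstacle to extending their results on free stochastic differential equations.

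Here we settle this question. The answer depends on how the integrand is measured. Theorem \ref{thm:main} shows that
\begin{equation}
\label{intro}
\norm{\int U(s) \sharp dX(s)} \leq \left( \frac{5}{2} + \frac{\pi}{\sqrt{1-\abs{q}}} \right) \left( \int \norm{U(s)}_h^2 ds \right)^{1/2},
\end{equation}
where $\norm{U}_h$ is the Haagerup norm, or equivalently the norm of $x \mapsto U \sharp x$ as a map on the von Neumann algebra. In particular $\norm{a \otimes b}_h = \norm{a} \norm{b}$. We do not find the exact best constant, but the order in \eqref{intro} is optimal both as $q \to 1$ and as $q \to -1$, and in the first limit the constant is off by a factor of at most $\pi/2$. On the other hand, Theorem \ref{thm:fail} shows that for $q \neq 0$ no such inequality holds with the spatial norm, or with the norm of $x \mapsto U \sharp x$ as a map on $L^2$, which is the one used for the free Brownian motion in \cite{JKN26}.

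The method starts from an idea of Anshelevich \cite{Ans02}, who treated free L\'evy processes. He takes the trace in the functional It\^o formula, obtains a closed recursion for the moments of the integral, and compares it with the recursion for a scalar integrand. That recursion closes because, for free increments, the It\^o correction is given by the trace. For $q \neq 0$ it is given by a second quantization operator instead. We observe that, by Bo\.zejko's ultracontractivity theorem \cite{Boz99}, this operator is dominated on positive elements by a multiple $K$ of the trace. So the comparison survives if powers are replaced by exponentials. It then costs a factor $\sqrt{K}$, which is exponentially large in $(1-\abs{q})^{-1}$. To obtain \eqref{intro} we apply the comparison only to a top part of the spectrum, of trace at most $1/K$, and use a Gaussian estimate below it. The outcome is Theorem \ref{thm:mart}, a bound for general continuous noncommutative martingales with the asymptotically sharp constant $\sqrt{2 \log K}$.

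Section \ref{sec:prel} contains the background. In Section \ref{sec:int} we estimate the covariance of a stochastic integral, and in Section \ref{sec:ito} we prove the trace form of the It\^o formula and the comparison lemma. The main results are in Section \ref{sec:linf}, which ends with the application to differential equations.

\section{Preliminaries}
\label{sec:prel}

\subsection{Probability space}
Let $\mc{M}$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We write $\norm{x}_p = \tau[\abs{x}^p]^{1/p}$, and $\norm{x}$ for the operator norm. The matrix algebra $M_N(\mc{M})$ carries the normalized trace $\tau_N$, and maps on $\mc{M}$ are applied to matrices entrywise. Given a filtration $\set{\mc{M}_t}$ by von Neumann subalgebras, $E_t$ is the trace-preserving conditional expectation onto $\mc{M}_t$. A martingale is a function $M$ with values in $\mc{M}$ such that $E_s M(t) = M(s)$ for $s \leq t$.

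The following two facts are standard.

\begin{Lemma}
\label{lem:spectral}
Let $y, y', D \in \mc{M}$ be self-adjoint.
\begin{enumerate}
\item If $y \geq 0$ and $0<\theta<1$, then $\tau[y^\theta D y^{1-\theta} D] \leq \tau[y D^2]$.
\item If $f$ is $L$-Lipschitz on an interval containing the spectra of $y$ and $y'$, then $\norm{f(y) - f(y')}_2 \leq L \norm{y-y'}_2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Left multiplication by $y$ and right multiplication by $y'$ commute on $L^2(\mc{M})$. So there is a positive measure $\nu$ on $\mf{R}^2$ with $\int f(a) g(b) \, d\nu(a,b) = \tau[D f(y) D g(y')]$. For (1), take $y'=y$ and integrate $a^\theta b^{1-\theta} \leq \theta a + (1-\theta) b$. For (2), take $D=1$ and integrate $\abs{f(a)-f(b)}^2 \leq L^2 \abs{a-b}^2$.
\end{proof}

\subsection{$q$-Gaussian algebras}
The facts in this subsection can be found in \cite{BoS91,BKS97}. Fix $-1<q<1$ and a separable real Hilbert space $H_0$, possibly zero. Put $H = H_0 \oplus L^2([0,\infty))$ and $H_t = H_0 \oplus L^2([0,t))$. The $q$-Fock space $\mc{F}_q(H)$ is the orthogonal sum of the spaces $H_{\mf{C}}^{\otimes n}$, $n \geq 0$, with the inner products
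\begin{equation*}
\langle f_1 \otimes \cdots \otimes f_n, g_1 \otimes \cdots \otimes g_n \rangle_q = \sum_{\sigma \in S_n} q^{\mathrm{inv}(\sigma)} \prod_{i=1}^n \langle f_i, g_{\sigma(i)} \rangle.
\end{equation*}
For each fixed $n$, the corresponding norm is equivalent to the usual one. For $h \in H$, the left and right creation operators are $\ell(h) v = h \otimes v$ and $r(h) v = v \otimes h$. They are conjugate by the unitary which reverses the order of the factors, and
\begin{equation}
\label{annih}
\ell(h)^\ast (f_1 \otimes \cdots \otimes f_n) = \sum_{i=1}^n q^{i-1} \langle h, f_i \rangle f_1 \otimes \cdots \otimes \widehat{f_i} \otimes \cdots \otimes f_n.
\end{equation}
Let $G(h) = \ell(h) + \ell(h)^\ast$. Denote by $\mc{A}$ and $\mc{A}_t$ the von Neumann algebras generated by the $G(h)$ with $h \in H$ and $h \in H_t$, respectively. The vacuum state $\tau$ is a faithful normal trace on $\mc{A}$. The algebras $\mc{A}$ and $\mc{A}_t$, $t>0$, are II$_1$ factors. We identify $L^2(\mc{A})$ with $\mc{F}_q(H)$; then right multiplication by $G(h)$ is $r(h) + r(h)^\ast$.

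Moments are given by the Wick formula
\begin{equation}
\label{wick}
\tau[G(h_1) \cdots G(h_n)] = \sum_{\rho} q^{\mathrm{cr}(\rho)} \prod_{\set{i,j} \in \rho} \langle h_i, h_j \rangle,
\end{equation}
where $\rho$ runs over pair partitions and $\mathrm{cr}(\rho)$ is the number of crossings. For a unit vector $h$, the distribution $\nu_q$ of $G(h)$ is symmetric, has a density, and has support $[-2/\sqrt{1-q}, 2/\sqrt{1-q}]$.

Every contraction $T$ on $H$ has a second quantization $\Gamma_q(T)$. This is a unital, completely positive, trace-preserving map on $\mc{A}$, which acts as $T^{\otimes n}$ on $H_{\mf{C}}^{\otimes n}$. It is an automorphism if $T$ is orthogonal. We write
\begin{equation*}
\Gamma = \Gamma_q(q \, \Id).
\end{equation*}
Thus $\Gamma$ is the multiplication by $q^n$ in degree $n$, and \eqref{annih} gives
\begin{equation}
\label{comm}
\ell(h)^\ast r(h') = r(h') \ell(h)^\ast + \langle h, h' \rangle \Gamma.
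\end{equation}

\begin{Defn}
The \emph{$q$-Brownian motion} is the martingale $X(t) = G(\chf_{[0,t)})$.
\end{Defn}

The next lemma is the source of the It\^o correction in \cite{DM03}.

\begin{Lemma}
\label{lem:cov}
If $h, h' \perp H_s$ and $z \in \mc{A}_s$, then $E_s[G(h) z G(h')] = \langle h, h' \rangle \Gamma(z)$.
\end{Lemma}
\begin{proof}
Let $v \in \mc{F}_q(H_s)$ correspond to $z$. Since $r(h')^\ast v = \ell(h)^\ast v = 0$, equation \eqref{comm} shows that $G(h) z G(h')$ corresponds to $h \otimes v \otimes h' + \langle h, h' \rangle \Gamma v$. The first term is orthogonal to $\mc{F}_q(H_s)$.
\end{proof}

\subsection{Ultracontractivity}
Bo\.zejko's inequality \cite{Boz99} (see also \cite{Nou04}) states that every vector of degree $n$ corresponds to an element $x \in \mc{A}$, and that
\begin{equation}
\label{haag}
\norm{x} \leq b_n \norm{x}_2, \qquad b_n = (n+1) \prod_{k=1}^\infty (1-\abs{q}^k)^{-3/2}.
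\end{equation}
Put
\begin{equation*}
K_q = \sum_{n=0}^\infty \abs{q}^n b_n^2 = \frac{1+\abs{q}}{(1-\abs{q})^3} \prod_{k=1}^\infty (1-\abs{q}^k)^{-3}.
\end{equation*}
Note that $K_q \geq 1$ and $K_0=1$.

\begin{Lemma}
\label{lem:ultra}
For $x \in \mc{A}$, $\norm{\Gamma(x)} \leq K_q \norm{x}_1$. Moreover,
\begin{equation}
\label{logK}
\sqrt{2 \log (2 e K_q)} \leq \frac{1}{2} + \frac{\pi}{\sqrt{1-\abs{q}}}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $x_n$ be the component of $x$ of degree $n$. By \eqref{haag}, $\norm{x_n}_2^2 = \tau[x_n^\ast x] \leq b_n \norm{x_n}_2 \norm{x}_1$. Hence $\norm{x_n} \leq b_n^2 \norm{x}_1$, and the first claim follows by summation.

For the second, let $p = \abs{q}$ and $w = (1-p)^{-1/2}$. Since $1-p^j \geq j p^{j-1} (1-p)$,
\begin{equation*}
-\sum_{k=1}^\infty \log(1-p^k) = \sum_{j=1}^\infty \frac{p^j}{j(1-p^j)} \leq \frac{\pi^2}{6} \cdot \frac{p}{1-p} = \frac{\pi^2}{6} (w^2-1).
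\end{equation*}
Therefore $2 \log(2eK_q) \leq 2 \log(4e) + 12 \log w + \pi^2 (w^2-1)$. Now $12 \log w \leq 3w + 12(\log 4 - 1)$ and $2\log(4e) + 12(\log 4 - 1) < \pi^2$. So $2\log(2eK_q) \leq \pi^2 w^2 + 3w \leq (\pi w + 1/2)^2$.
\end{proof}

\section{Stochastic integrals}
\label{sec:int}
We allow matrix-valued integrands from the start. This costs nothing, and will reduce the general case to the self-adjoint one.

\subsection{Biprocesses}
Let $\mc{A} \otimes \mc{A}$ be the algebraic tensor product. For an $N \times n$ matrix $A$ and an $n \times N$ matrix $B$ over $\mc{A}$, let $A \odot B \in M_N(\mc{A} \otimes \mc{A})$ have the entries $\sum_i A_{ki} \otimes B_{il}$. Every $U \in M_N(\mc{A} \otimes \mc{A})$ is of this form for some $n$. Define
\begin{equation*}
U \sharp x = A (1_n \otimes x) B, \qquad U^\ast = B^\ast \odot A^\ast, \qquad \norm{U}_h = \inf_{U = A \odot B} \norm{A} \norm{B}.
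\end{equation*}
The first two expressions do not depend on the factorization, and the third is the Haagerup norm. We write $\mc{A} \otimes_h \mc{A}$ for the completion. Clearly $\norm{U \sharp x} \leq \norm{U}_h \norm{x}$. If $U \in M_N(\mc{A}_s \otimes \mc{A}_s)$ and $U = A \odot B$, then also $U = E_s A \odot E_s B$. So in this case the infimum may be taken over matrices with entries in $\mc{A}_s$.

\begin{Remark}
\label{rem:norm}
For $N=1$, $\norm{U}_h$ is exactly the norm of the map $x \mapsto U \sharp x$ on $\mc{A}$. Indeed, on a factor with separable predual the Haagerup norm equals the completely bounded norm of this map \cite{CS92}. On an antiliminal $C^\ast$-algebra, such as a II$_1$ factor, the latter equals its norm \cite{AMS99}. The proofs below do not use this fact.
\end{Remark}

\begin{Defn}
A \emph{simple adapted biprocess} is a finite sum $U = \sum_j U_j \chf_{[t_{j-1}, t_j)}$ with $0 \leq t_0 < t_1 < \cdots$ and $U_j \in M_N(\mc{A}_{t_{j-1}} \otimes \mc{A}_{t_{j-1}})$. Its integral is
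\begin{equation*}
\int U \sharp dX = \sum_j U_j \sharp (X(t_j) - X(t_{j-1})),
\end{equation*}
and $\int_s^t U \sharp dX$ is the integral of $U \chf_{[s,t)}$. Denote the space of such biprocesses by $\mc{B}_N$, and its closure in $L^2([0,\infty); M_N(\mc{A} \otimes_h \mc{A}))$ by $\mc{B}_N^2$.
\end{Defn}

The process $\int_0^t U \sharp dX$ is a martingale, and it is self-adjoint if $U(s) = U(s)^\ast$ for all $s$.

\subsection{Covariance}
The following definition makes sense in any filtered probability space $(\mc{M}, \set{\mc{M}_t}, \tau)$.

\begin{Defn}
\label{defn:type}
Let $K \geq 1$, and let $V$ be a continuous nondecreasing function on $[0,T]$ with $V(0)=0$. A self-adjoint martingale $M : [0,T] \to \mc{M}$ with $M(0)=0$ is \emph{of type $(V,K)$} if the conditions below hold. In the first two, $s<t$ are arbitrary, $D = M(t) - M(s)$, and $y,z$ are arbitrary positive elements of $\mc{M}_s$.
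\begin{enumerate}
\item $\tau[y D^2] \leq (V(t) - V(s)) \, \tau[y]$.
\item $\tau[y D z D] \leq K (V(t) - V(s)) \, \tau[y] \tau[z]$.
\item $\sum_j \norm{M(t_j) - M(t_{j-1})}_3^3 \to 0$ as the mesh of the partition $\set{t_j}$ of $[0,T]$ goes to $0$.
\end{enumerate}
\end{Defn}

Condition (1) is a bound on the conditional variance, and (3) excludes jumps. Condition (2) is the substitute for freeness.

\begin{Prop}
\label{prop:type}
Let $U \in \mc{B}_N$ be self-adjoint. Then on every interval $[0,T]$, the martingale $M(t) = \int_0^t U \sharp dX$ in $(M_N(\mc{A}), \tau_N)$ is of type $(V, N K_q)$, where $V(t) = \int_0^t \norm{U(s)}_h^2 ds$.
\end{Prop}
\begin{proof}
Since $U$ is simple, $\norm{M(t) - M(s)} = O(\sqrt{t-s})$, which gives (3). Subdivide $[s,t)$ so that $U$ is constant on each piece, and write $D = \sum_j D_j$ accordingly. For $y,z \in M_N(\mc{A}_s)$ and $i \neq j$ we have $\tau_N[y D_i z D_j] = 0$, by conditioning on the past of the later increment. So it is enough to prove (1) and (2) when $U = A \odot B$ on $[s,t)$, with the entries of $A$ and $B$ in $\mc{A}_s$.

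In that case, by Lemma \ref{lem:cov},
\begin{equation*}
E_s[D z D] = E_s[D z D^\ast] = (t-s) \, A \, \Gamma(B z B^\ast) A^\ast.
\end{equation*}
The map $\Gamma$ is unital and completely positive, so $\norm{E_s[D^2]} \leq (t-s) \norm{A}^2 \norm{B}^2$. Taking the infimum over factorizations gives (1).

Next, $y' = A^\ast y A$ and $z' = B z B^\ast$ are positive $n \times n$ matrices. Writing $y' = c^\ast c$ and using the Cauchy--Schwarz inequality, we get $\Vert y'_{ij} \Vert_1 \leq \tau[y'_{ii}]^{1/2} \tau[y'_{jj}]^{1/2}$, and similarly for $z'$. By Lemma \ref{lem:ultra},
\begin{align*}
N \tau_N[y A \Gamma(z') A^\ast] &= \sum_{i,j} \tau[y'_{ji} \Gamma(z'_{ij})] \leq K_q \sum_{i,j} \Vert y'_{ji} \Vert_1 \Vert z'_{ij} \Vert_1 \\
&\leq K_q \Bigl( \sum_i \tau[y'_{ii}]^{1/2} \tau[z'_{ii}]^{1/2} \Bigr)^2 \leq K_q \sum_i \tau[y'_{ii}] \sum_i \tau[z'_{ii}] \\
&\leq K_q N^2 \norm{A}^2 \norm{B}^2 \tau_N[y] \tau_N[z].
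\end{align*}
Taking the infimum again gives (2).
\end{proof}

\section{It\^o formulas}
\label{sec:ito}
In this section $M$ is a martingale of type $(V,K)$ in $(\mc{M}, \tau)$. It satisfies $\norm{M(t)} \leq \norm{M(T)}$, and by condition (1) it is continuous in $L^2$. By polynomial approximation, $\tau[f(\beta, M(t))]$ is therefore jointly continuous in $(\beta, t)$ for every continuous function $f$. For $\beta \geq 0$, $s<t$ and $D = M(t) - M(s)$, put
\begin{equation*}
Z(\beta, t) = \tau[e^{\beta M(t)}], \qquad I_\beta(s,t) = \int_0^\beta \tau[e^{u M(s)} D e^{(\beta-u) M(s)} D] \, du.
\end{equation*}

\begin{Prop}[Trace It\^o formula for exponentials]
\label{prop:ito}
As the mesh of the partition $\set{t_j}$ of $[0,t]$ goes to $0$,
\begin{equation*}
Z(\beta, t) = 1 + \frac{\beta}{2} \lim \sum_j I_\beta(t_{j-1}, t_j).
\end{equation*}
Consequently, if $\Psi$ is continuous and $I_\beta(s,t) \leq \Psi(s) (V(t) - V(s))$ for all $s<t$, then
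\begin{equation*}
Z(\beta, t) \leq 1 + \frac{\beta}{2} \int_0^t \Psi(s) \, dV(s).
\end{equation*}
\end{Prop}
\begin{proof}
Let $x = M(t_{j-1})$ and $D = M(t_j) - x$. Apply Duhamel's formula
\begin{equation*}
e^{\beta(x+D)} = e^{\beta x} + \int_0^\beta e^{ux} D e^{(\beta-u)(x+D)} du
\end{equation*}
three times, and take the trace. This gives
\begin{equation*}
\tau[e^{\beta(x+D)}] - \tau[e^{\beta x}] = \beta \tau[e^{\beta x} D] + \int_0^\beta (\beta-u) \, \tau[e^{ux} D e^{(\beta-u)x} D] \, du + R_j,
\end{equation*}
where $\abs{R_j} \leq \frac{\beta^3}{6} e^{\beta \norm{M(T)}} \norm{D}_3^3$ by H\"older's inequality. The first term vanishes by the martingale property. The trace in the second term is invariant under $u \mapsto \beta-u$, so the weight $\beta-u$ may be replaced by $\beta/2$. Now sum over $j$ and use condition (3).
\end{proof}

Gaussian estimates of the following kind are known; compare \cite{JZ15}.

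\begin{Cor}
\label{cor:gauss}
$Z(\beta, t) \leq \exp(\beta^2 V(t)/2)$.
\end{Cor}
\begin{proof}
By Lemma \ref{lem:spectral}(1) and condition (1), $I_\beta(s,t) \leq \beta Z(\beta, s) (V(t) - V(s))$. Apply Proposition \ref{prop:ito} and Gronwall's inequality.
\end{proof}

The next lemma is a comparison with the free Brownian motion. It plays the role of the induction on moments in \cite{Ans02}.

\begin{Lemma}
\label{lem:comp}
Let $W$ be continuous and nondecreasing on $[0,T]$ with $W(0)=0$, and let $c \geq 0$. Suppose that a continuous function $P \geq 0$ on $[0,\infty) \times [0,T]$ satisfies
\begin{equation}
\label{volterra}
P(\beta, t) \leq e^{c\beta} + \frac{\beta}{2} \int_0^t \int_0^\beta P(u,s) P(\beta-u,s) \, du \, dW(s)
\end{equation}
for all $\beta$ and $t$. Then $P(\beta, t) \leq \exp \bigl( c\beta + 2\beta \sqrt{W(t)} \bigr)$.
\end{Lemma}
\begin{proof}
Let $c_n \leq 4^n$ be the Catalan numbers, and put
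\begin{equation*}
Q(\beta, t) = e^{c\beta} \sum_{n=0}^\infty c_n \frac{\beta^{2n} W(t)^n}{(2n)!} \leq \exp \bigl( c\beta + 2\beta \sqrt{W(t)} \bigr).
\end{equation*}
For $n = i+j+1$,
\begin{equation*}
\frac{\beta}{2} \int_0^t \int_0^\beta \frac{u^{2i} (\beta-u)^{2j}}{(2i)! \, (2j)!} \, W(s)^{i+j} \, du \, dW(s) = \frac{\beta^{2n} W(t)^n}{(2n)!}.
\end{equation*}
Since $c_n = \sum_{i+j=n-1} c_i c_j$, the function $Q$ satisfies \eqref{volterra} with equality.

Fix $B>0$, let $L$ bound $P$ and $Q$ on $[0,B] \times [0,T]$, and put $\Delta(t) = \sup_{\beta \leq B} (P(\beta,t) - Q(\beta,t))_+$. For $u,v \leq B$ we have $P(u,s) P(v,s) - Q(u,s) Q(v,s) \leq 2 L \Delta(s)$. Subtracting the two relations gives $\Delta(t) \leq B^2 L \int_0^t \Delta \, dW$. By Gronwall's inequality, $\Delta = 0$.
\end{proof}

\section{Extension to $L^\infty$}
\label{sec:linf}

\begin{Thm}
\label{thm:main}
Let $-1<q<1$, $N \geq 1$ and $U \in \mc{B}_N$. Then
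\begin{equation}
\label{main}
\norm{\int U(s) \sharp dX(s)} \leq C_{q,N} \left( \int \norm{U(s)}_h^2 ds \right)^{1/2},
\end{equation}
where
\begin{equation*}
C_{q,N} = \min \set{ 2 \sqrt{2 N K_q}, \ \frac{5}{2} + \frac{\pi}{\sqrt{1-\abs{q}}} + \sqrt{2 \log N} }.
\end{equation*}
Hence the integral extends to a bounded map from $\mc{B}_N^2$ to $M_N(\mc{A})$, and for $U \in \mc{B}_N^2$ the martingale $\int_0^t U \sharp dX$ is continuous in the operator norm.
\end{Thm}

\begin{Remark}
$C_{0,1} = 2\sqrt{2}$ is the constant in \eqref{BS}, and $C_{q,1}$ tends to it as $q \to 0$.
\end{Remark}

We begin with a general statement, in which $q$ plays no role.

\begin{Thm}
\label{thm:mart}
Let $M$ be a martingale of type $(V,K)$ on $[0,T]$. Then
\begin{equation*}
\norm{M(T)} \leq \min \set{ 2\sqrt{K}, \ 2 + \sqrt{2 \log (eK)} } \sqrt{V(T)}.
\end{equation*}
\end{Thm}
\begin{proof}
Let $\sigma = \sqrt{V(T)}$; we may assume that $\sigma>0$. Since $-M$ is also of type $(V,K)$, it suffices to bound $M(T)$ from above. Because $\tau$ is faithful, a self-adjoint $x$ with $\tau[e^{\beta x}] \leq e^{\beta R}$ for all $\beta>0$ satisfies $x \leq R$.

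By condition (2),
\begin{equation*}
I_\beta(s,t) \leq K (V(t) - V(s)) \int_0^\beta Z(u,s) Z(\beta-u,s) \, du.
\end{equation*}
So by Proposition \ref{prop:ito}, $Z$ satisfies \eqref{volterra} with $c=0$ and $W = KV$. Lemma \ref{lem:comp} gives $M(T) \leq 2 \sqrt{K} \sigma$.

For the second bound, fix $\lambda>0$ and put
\begin{equation*}
a = \frac{\lambda \sigma^2}{2} + \frac{\log K}{\lambda}, \qquad Y(t) = M(t) - a.
\end{equation*}
By Corollary \ref{cor:gauss},
\begin{equation}
\label{small}
K \tau[e^{\lambda Y(t)}] \leq 1 \qquad \text{for all } t \in [0,T].
\end{equation}
For $u \geq 0$, split $e^{u Y(t)} = y_u(t) + z_u(t)$, where
\begin{equation*}
y_u(t) = \min(e^{uY(t)}, 1), \qquad z_u(t) = (e^{uY(t)} - 1)_+,
\end{equation*}
and define
\begin{equation*}
P(u,t) = 1 + K \tau[z_u(t)].
\end{equation*}
We claim that $P$ satisfies \eqref{volterra} with $c = 1/\lambda$ and $W=V$, that is, without the factor $K$.

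First let $\beta \leq \lambda$. By convexity, $(e^{\beta x} - 1)_+ \leq \frac{\beta}{\lambda} (e^{\lambda x} - 1)_+ \leq \frac{\beta}{\lambda} e^{\lambda x}$ for all real $x$. So \eqref{small} gives $P(\beta,t) \leq 1 + \beta/\lambda \leq e^{\beta/\lambda}$, which implies \eqref{volterra}.

Now let $\beta > \lambda$, and let $u+v = \beta$ with $u,v>0$. Fix $s<t$, write $D = M(t) - M(s)$ and $\delta = V(t) - V(s)$, and evaluate $y_u, z_u, y_v, z_v$ at time $s$. We have $y_u = y_\beta^{u/\beta}$, $y_v = y_\beta^{v/\beta}$ and $y_\beta \leq e^{\lambda Y(s)}$. So Lemma \ref{lem:spectral}(1), condition (1) and \eqref{small} give
\begin{equation*}
K \tau[y_u D y_v D] \leq K \tau[y_\beta] \, \delta \leq \delta.
\end{equation*}
Since $D y_u D \leq D^2$ and $D y_v D \leq D^2$, condition (1) also gives
\begin{equation*}
K \tau[z_u D y_v D] \leq K \tau[z_u] \, \delta, \qquad K \tau[y_u D z_v D] \leq K \tau[z_v] \, \delta.
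\end{equation*}
Finally, by condition (2),
\begin{equation*}
K \tau[z_u D z_v D] \leq K \tau[z_u] \cdot K \tau[z_v] \, \delta.
\end{equation*}
The four right-hand sides add up to $P(u,s) P(v,s) \delta$. Hence
\begin{equation*}
K e^{-\beta a} I_\beta(s,t) \leq (V(t) - V(s)) \int_0^\beta P(u,s) P(\beta-u,s) \, du.
\end{equation*}
By Proposition \ref{prop:ito},
\begin{align*}
P(\beta,t) &\leq 1 + K e^{-\beta a} Z(\beta,t) \\
&\leq 1 + K e^{-\beta a} + \frac{\beta}{2} \int_0^t \int_0^\beta P(u,s) P(\beta-u,s) \, du \, dV(s).
\end{align*}
Here $1 + K e^{-\beta a} \leq 1 + K e^{-\lambda a} \leq 2 \leq e^{\beta/\lambda}$. This proves the claim.

Lemma \ref{lem:comp} now yields $\tau[e^{\beta Y(T)}] \leq P(\beta,T) \leq \exp(\beta/\lambda + 2\beta\sigma)$ for all $\beta$. Therefore
\begin{equation*}
M(T) \leq a + \frac{1}{\lambda} + 2\sigma = \frac{\lambda \sigma^2}{2} + \frac{\log(eK)}{\lambda} + 2\sigma.
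\end{equation*}
It remains to choose $\lambda = \sqrt{2 \log(eK)}/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $U(s) = A \odot B$, normalized so that $\norm{A} = \norm{B}$, then
\begin{equation*}
\widetilde{U}(s) := \begin{pmatrix} 0 & U(s) \\ U(s)^\ast & 0 \end{pmatrix} = \begin{pmatrix} A & 0 \\ 0 & B^\ast \end{pmatrix} \odot \begin{pmatrix} 0 & B \\ A^\ast & 0 \end{pmatrix}.
\end{equation*}
So $\widetilde{U} \in \mc{B}_{2N}$ is self-adjoint and $\Vert \widetilde{U}(s) \Vert_h \leq \norm{U(s)}_h$. The integrals of $U$ and $\widetilde{U}$ have the same norm. By Proposition \ref{prop:type} and Theorem \ref{thm:mart}, inequality \eqref{main} holds with the constant
\begin{equation*}
\min \set{2 \sqrt{2NK_q}, \ 2 + \sqrt{2 \log(2eNK_q)}}.
\end{equation*}
By \eqref{logK} this is at most $C_{q,N}$. The extension follows by density, and continuity in $t$ follows by applying \eqref{main} to $U \chf_{[s,t)}$.
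\end{proof}

\begin{Remark}
\label{rem:riemann}
Suppose that $U$ is adapted and continuous in $\norm{\cdot}_h$, for example $U = F \otimes F'$ with $F$ and $F'$ adapted and norm continuous. Then $U \chf_{[s,t)} \in \mc{B}_N^2$, and the left-endpoint Riemann sums converge to the integral in the operator norm.
\end{Remark}

\begin{Remark}
Replacing $L^2([0,\infty))$ by $L^2([0,\infty); \mf{R}^m)$ produces $m$ orthogonal $q$-Brownian motions $X_1, \ldots, X_m$. By Lemma \ref{lem:cov} the mixed covariances vanish. So Proposition \ref{prop:type} holds for $\sum_i \int U_i \sharp dX_i$ with $V(t) = \sum_i \int_0^t \norm{U_i(s)}_h^2 ds$. Theorem \ref{thm:main} thus extends to such sums, with the same constant for every $m$.
\end{Remark}

\subsection{More on the constants}
Let $C_q^\ast$ be the best constant in \eqref{main} for $N=1$. In the examples, $\xi_k = X(k) - X(k-1)$.

\begin{Ex}
The biprocess $(1 \otimes 1) \chf_{[0,1)}$ has the integral $X(1)$, so $C_q^\ast \geq 2/\sqrt{1-q}$. For $q=0$ it also shows that the constant $2$ in Theorem \ref{thm:mart} is optimal for $K=1$.
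\end{Ex}

\begin{Ex}
Let $q \leq 0$ and $\gamma = (2(1-q))^{-1/2}$. For $1 \leq k \leq n$, put $U = i\gamma (\xi_{2k-1} \otimes 1 - 1 \otimes \xi_{2k-1})$ on $[2k-1, 2k)$, and put $U=0$ elsewhere. Then $\norm{U(s)}_h \leq 2\sqrt{2}/(1-q)$, and
\begin{equation*}
\int U \sharp dX = \sum_{k=1}^n Y_k, \qquad Y_k = i\gamma (\xi_{2k-1} \xi_{2k} - \xi_{2k} \xi_{2k-1}).
\end{equation*}
By \eqref{wick}, $\tau[Y_k^2]=1$, and $\tau[Y_{k(1)} \cdots Y_{k(p)}]$ depends only on the partition $\rho$ of $\set{1, \ldots, p}$ determined by equal indices. It vanishes if $\rho$ has a singleton. If $\rho$ is a pair partition it equals $q^{4 \mathrm{cr}(\rho)}$, since each crossing of $\rho$ produces four crossings in \eqref{wick}. The remaining partitions have fewer than $p/2$ blocks. So the moments of $n^{-1/2} \sum_k Y_k$ converge to those of $\nu_{q^4}$, and the lower limit of the norms is at least $2/\sqrt{1-q^4}$. Since $1-q^4 \leq (1-\abs{q})(1+\abs{q})^2$,
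\begin{equation*}
C_q^\ast \geq \frac{1-q}{\sqrt{2(1-q^4)}} \geq \frac{1}{\sqrt{2(1-\abs{q})}}.
\end{equation*}
\end{Ex}

\begin{Cor}
For all $-1<q<1$,
\begin{equation*}
\frac{1}{\sqrt{2(1-\abs{q})}} \leq C_q^\ast \leq \frac{5}{2} + \frac{\pi}{\sqrt{1-\abs{q}}}.
\end{equation*}
For $q \geq 0$ the lower bound can be replaced by $2/\sqrt{1-q}$.
\end{Cor}

\begin{Ex}
Let $m \geq 3$ be an integer, let $N = m^n$, and choose $c>0$ with $\nu_q([c,\infty)) = 1/m$. We construct projections $P_k \in M_N(\mc{A}_{k-1})$ of trace $m^{1-k}$, starting from $P_1 = 1$. Given $P_k$ with $k \leq n$, let $p_k \in M_N(\mf{C})$ be a projection of the same trace. Choose $A_k \in M_N(\mc{A}_{k-1})$ with $A_k^\ast A_k = p_k \otimes 1$ and $A_k A_k^\ast = P_k$. This is possible because $\mc{A}_{k-1}$ is a factor for $k \geq 2$, while $A_1 = 1$. Put
\begin{equation*}
P_{k+1} = A_k \bigl( 1_N \otimes \chf_{[c,\infty)}(\xi_k) \bigr) A_k^\ast \leq P_k.
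\end{equation*}
Let $U = A_k \odot A_k^\ast$ on $[k-1,k)$ for $1 \leq k \leq n$. Then $U$ is self-adjoint and $\norm{U(s)}_h \leq 1$. The compression of $A_k (1_N \otimes \xi_k) A_k^\ast$ to $P_{k+1}$ is at least $c P_{k+1}$. Compressing to $P_{n+1} \neq 0$, we get $\norm{\int U \sharp dX} \geq cn$. So growth of order $\sqrt{\log N}$ in Theorem \ref{thm:main} is necessary, for every $q$.

Let $\kappa(K)$ be the best constant in Theorem \ref{thm:mart}; it is nondecreasing in $K$. By Proposition \ref{prop:type}, the example shows that $\kappa(K_q m^n) \geq c \sqrt{n}$ for all $n$. Hence
\begin{equation*}
\liminf_{K \to \infty} \frac{\kappa(K)}{\sqrt{\log K}} \geq \frac{c}{\sqrt{\log m}}.
\end{equation*}
As $q \to 1$, $\nu_q$ converges to the standard normal distribution, whose upper $1/m$-quantile is asymptotic to $\sqrt{2 \log m}$. Therefore $\kappa(K) \sim \sqrt{2 \log K}$, and Theorem \ref{thm:mart} is asymptotically sharp.
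\end{Ex}

\subsection{Other norms}
Now let $N=1$, and denote by $\norm{U}_{2;2}$ the norm of $x \mapsto U \sharp x$ on $L^2(\mc{A})$. Since $\mc{A}$ is a factor, this is a $C^\ast$-norm on the algebraic tensor product $\mc{A} \otimes \mc{A}^{op}$. It therefore dominates the spatial norm.

\begin{Thm}
\label{thm:fail}
Let $q \neq 0$. For every $n$ there is a self-adjoint $U \in \mc{B}_1$, supported in $[1,n+1)$, such that
\begin{equation*}
\sup_s \norm{U(s)}_{2;2} \leq K_q + 1, \qquad \norm{\int U \sharp dX} \geq \frac{\abs{q}}{2} n.
\end{equation*}
Consequently \eqref{main} fails, for any constant, if $\norm{\cdot}_h$ is replaced by $\norm{\cdot}_{2;2}$ or by the spatial norm.
\end{Thm}

The proof uses an averaging formula for $\Gamma$. Averages of this kind are familiar for $q$-Gaussian algebras. A related failure of spatial continuity in infinite dimensions was found in \cite{BCKW23}.

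\begin{Lemma}
\label{lem:avg}
Let $e_1, e_2, \ldots \in H$ be orthonormal, and let $T_m(x) = \frac{1}{m} \sum_{j=1}^m G(e_j) x G(e_j)$. Then $T_m \to \Gamma$ in the norm of operators on $L^2(\mc{A})$.
\end{Lemma}
\begin{proof}
Write $\ell_j = \ell(e_j)$, $r_j = r(e_j)$ and $b = (1-\abs{q})^{-1}$. By \eqref{annih}, on $H_{\mf{C}}^{\otimes n}$ the operator $\sum_{j \leq m} \ell_j \ell_j^\ast$ is a projection in the first factor composed with $\sum_{i \leq n} q^{i-1} \sigma_i$, where the $\sigma_i$ permute the factors. So for the undeformed norm, its norm is at most $b$, and hence so is its spectral radius. It is self-adjoint for the equivalent $q$-norm, and therefore $\Vert \sum_{j \leq m} \ell_j \ell_j^\ast \Vert \leq b$ on $\mc{F}_q(H)$. The same is true for the $r_j$. In particular $\norm{\ell_j}^2, \norm{r_j}^2 \leq b$.

By \eqref{comm},
\begin{equation*}
m (T_m - \Gamma) = \sum_{j=1}^m \bigl( \ell_j r_j + (r_j \ell_j)^\ast + \ell_j r_j^\ast + r_j \ell_j^\ast \bigr).
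\end{equation*}
Use $\Vert \sum x_j y_j \Vert^2 \leq \Vert \sum x_j x_j^\ast \Vert \, \Vert \sum y_j^\ast y_j \Vert$. The first two sums have norm at most $b \sqrt{m}$, and the last two at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
It is enough to show the following. Given $k \geq 1$ and a self-adjoint $M \in \mc{A}_k$, there is a self-adjoint $W \in \mc{A}_k \otimes \mc{A}_k$ with $\norm{W}_{2;2} \leq K_q+1$ and
\begin{equation}
\label{step}
\max \spec (M + W \sharp \xi_{k+1}) \geq \max \spec M + \abs{q}/2.
\end{equation}
Indeed, we can then define $U$ successively on the intervals $[k,k+1)$, starting from $M=0$.

Let $\lambda = \max \spec M$, $P = \chf_{[\lambda - \abs{q}/4, \infty)}(M)$ and $\delta = \tau[P] > 0$. Choose $c$ so that $Q = \chf_{[-c,c]}(X(1))$ has trace $\delta$. The projection $Q$ is fixed by $\Gamma_q(-\Id)$, so it only has components of even degree. Hence $\tau[Q \Gamma(Q)] \geq \delta^2$. Since $\mc{A}_k$ is a factor, there is $w \in \mc{A}_k$ with $w^\ast w = Q$ and $w w^\ast = P$. Take orthonormal vectors $e_j \in H_k$, and put
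\begin{equation*}
W_m = \frac{1}{m \sqrt{\delta}} \sum_{j=1}^m w G(e_j) \otimes G(e_j) w^\ast, \qquad \text{so that} \quad W_m \sharp x = \frac{1}{\sqrt{\delta}} \, w T_m(x) w^\ast.
\end{equation*}
By Lemma \ref{lem:ultra}, $\norm{w \Gamma(x) w^\ast}_2 \leq \norm{w}_2 \norm{\Gamma(x)} \leq \sqrt{\delta} K_q \norm{x}_2$. So by Lemma \ref{lem:avg}, $\norm{W_m}_{2;2} \leq K_q+1$ for large $m$.

The same lemma shows that $W_m \sharp \xi_{k+1}$ converges in $L^2$ to $D = q \delta^{-1/2} w \xi_{k+1} w^\ast$. We have $D = PDP$, and by Lemma \ref{lem:cov},
\begin{equation*}
\norm{D}_2^2 = q^2 \delta^{-1} \tau[Q \Gamma(Q)] \geq q^2 \tau[P].
\end{equation*}
Thus $\norm{D} \geq \abs{q}$. The second quantization of the reflection in $H_k$ sends $D$ to $-D$, so $\max \spec D \geq \abs{q}$. Therefore $P' = \chf_{(3\abs{q}/4, \infty)}(D)$ is a nonzero subprojection of $P$, and
\begin{equation*}
\tau[P'(M+D)] > (\lambda + \abs{q}/2) \, \tau[P'].
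\end{equation*}
For large $m$ this inequality persists with $W_m \sharp \xi_{k+1}$ in place of $D$, and \eqref{step} follows.
\end{proof}

\subsection{Differential equations}
Let $b : \mf{R} \to \mf{R}$ and $f_1, g_1, \ldots, f_n, g_n : \mf{R} \to \mf{C}$ be locally Lipschitz. For self-adjoint $y \in \mc{A}$, put
\begin{equation*}
\Sigma(y) = \sum_{i=1}^n \bigl( f_i(y) \otimes g_i(y)^\ast + g_i(y) \otimes f_i(y)^\ast \bigr).
\end{equation*}
Given a self-adjoint $y_0 \in \mc{A}_0$, consider the equation
\begin{equation}
\label{sde}
Y(t) = y_0 + \int_0^t b(Y(s)) \, ds + \int_0^t \Sigma(Y(s)) \sharp dX(s).
\end{equation}
By a solution we mean an adapted, self-adjoint, norm continuous process satisfying \eqref{sde}. The stochastic integral is then defined by Remark \ref{rem:riemann}. For $q=0$, equations with such coefficients are treated in \cite{JKN26}.

\begin{Thm}
\label{thm:sde}
For every $-1<q<1$, there are $T_\ast \in (0,\infty]$ and a solution $Y$ of \eqref{sde} on $[0,T_\ast)$ of which every other solution is a restriction. It is locally $\frac{1}{2}$-H\"older in the operator norm. If $T_\ast < \infty$, then $\norm{Y(t)} \to \infty$ as $t \uparrow T_\ast$. If
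\begin{equation*}
\sup_{[-R,R]} \abs{b} + \sum_{i=1}^n \sup_{[-R,R]} \abs{f_i} \sup_{[-R,R]} \abs{g_i} = O(R) \qquad \text{as } R \to \infty,
\end{equation*}
then $T_\ast = \infty$.
\end{Thm}
\begin{proof}
For $F, F' \in \mc{A}_s$, Lemma \ref{lem:cov} gives
\begin{equation*}
\norm{F (X(t) - X(s)) F'}_2^2 = (t-s) \, \tau[F \Gamma(F' F'^\ast) F^\ast] \leq (t-s) \norm{F}_2^2 \norm{F'}^2.
\end{equation*}
Martingale increments are orthogonal, so for adapted norm continuous $F$ and $F'$,
\begin{equation}
\label{l2}
\norm{\int_s^t (F \otimes F') \sharp dX}_2^2 \leq \int_s^t \norm{F(u)}_2^2 \norm{F'(u)}^2 du.
\end{equation}
By taking adjoints, the same holds with the two norms exchanged.

Fix $t_0 \geq 0$ and a self-adjoint $y \in \mc{A}_{t_0}$. Let $\Phi Y$ be the right-hand side of \eqref{sde}, started from $y$ at time $t_0$. For each $R$ there is $L_R \geq 1$, independent of $t_0$ and $y$, with the following property. If $Y$ and $Y'$ are adapted, self-adjoint, norm continuous and bounded by $R$ in norm, then for $t_0 \leq s \leq t \leq t_0+1$,
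\begin{align}
\norm{\Phi Y(t) - \Phi Y(s)} &\leq L_R \sqrt{t-s}, \label{holder} \\
\norm{\Phi Y(t) - \Phi Y'(t)}_2^2 &\leq L_R^2 \int_{t_0}^t \norm{Y(u) - Y'(u)}_2^2 \, du. \label{lip}
\end{align}
Here \eqref{holder} follows from Theorem \ref{thm:main}, and \eqref{lip} from \eqref{l2} and Lemma \ref{lem:spectral}(2).

Suppose that $\norm{y} \leq R-1$, and let $\eps = (2L_R)^{-2}$. Consider the set of adapted self-adjoint processes on $[t_0, t_0+\eps]$ with $Y(t_0) = y$ and $\norm{Y(t) - Y(s)} \leq L_R \sqrt{\abs{t-s}}$. They are all bounded by $R$. The set is complete for the metric $\sup_t \norm{Y(t) - Y'(t)}_2$, because closed operator norm balls in each $\mc{A}_t$ are complete in $L^2$. By \eqref{holder} and \eqref{lip}, $\Phi$ maps this set to itself and is a strict contraction. This gives a solution on $[t_0, t_0+\eps]$.

By \eqref{lip} and Gronwall's inequality, any two solutions agree where both are defined. So there is a maximal solution, and it is locally H\"older by \eqref{holder}. Since $\eps$ depends only on $R$, a finite $T_\ast$ forces $\norm{Y(t)} \to \infty$.

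Finally, under the growth condition Theorem \ref{thm:main} gives a constant $C$ such that
\begin{equation*}
\norm{Y(t)}^2 \leq C + C(1+t) \int_0^t (1 + \norm{Y(s)}^2) \, ds
\end{equation*}
for $t<T_\ast$. By Gronwall's inequality there is no blow-up in finite time.
\end{proof}

\end{document}
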